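# A short proof that three teams gain at most 31/60 in Randomized Death Match

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinev and Weinberg proved that three teams who fix the matches among themselves can raise their joint chance of winning Randomized Death Match by at most 31/60, and that this is tight. We give a short, self-contained proof. One averaging inequality replaces their three-parameter induction and its table of eleven bounds. It also gives the two-team bound, which they quote.

## 1. Introduction

A *tournament* $T$ on a finite set $V$ of teams specifies the winner of the match between each pair of teams. *Randomized Death Match* (RDM) repeatedly draws a uniformly random pair of surviving teams and eliminates the loser of their match. The last survivor wins. For $S\subseteq V$, let $r_S(T)$ be the probability that the winner lies in $S$. Two tournaments on $V$ are *$S$-adjacent* if they differ only in matches between two teams of $S$.

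**Theorem** (Dinev and Weinberg [1, Theorem 4.1]). *If $|S|=3$ and $T,T'$ are $S$-adjacent, then*
$$r_S(T')-r_S(T)\le \frac{31}{60}.$$
*Equality holds for a pair of tournaments on five teams. In the notation of [1], $\alpha_3^{\mathrm{RDM}}=31/60$.*

### Previous work

Schneider, Schvartzman and Weinberg [3] showed that two teams can gain at least $1/3$ under any rule that always selects an undefeated team. Ding and Weinberg [2] introduced RDM and proved that it allows two teams to gain at most $1/3$. Ding, Li and Wang [5] recently strengthened this to a multiplicative bound of $3/2$. For three teams, Mikšaník, Schvartzman and Soukup [4] designed a different rule whose maximum gain is $1/2$.

To my knowledge, the only previous proof of the Theorem is the one in [1]. It takes the two-team theorem of [2] as given and classifies tournaments by the numbers $(a_1,a_2,a_3)$ of outside teams that beat one, two and three teams of $S$. It derives a recurrence in these parameters and the number of teams. It then verifies eleven bounds by induction, among them $407/900$, $4499/9450$ and $131/260$. A separate extremal argument, supported by a padding lemma, covers the remaining tournaments.

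### What is new

The proof below quotes no earlier result. It makes three simplifications.

1. We pass to a subtournament of largest gain. There, any terms common to the two first-step recurrences may be discarded (Lemma 2). This removes the induction on the number of teams, the three-parameter recurrence and the padding lemma.
2. When $S$ loses at most one match to outside teams, one telescoping product handles pairs and triples together (Lemma 1). The two-team theorem then takes three lines.
3. The critical case, in which $S$ loses four such matches, needs no classification. One count among five teams reduces it to the bound $1/2$ for fewer losses, and gives the constant as an average of ten numbers:
$$\frac{31}{60}=\frac{2\cdot 1+5\cdot\frac13+3\cdot\frac12}{10}.$$

Conditioning on the first match comes from [1, 2]. From [1] I also keep the count of outside losses, the observation that $T$ and $T'$ have a common loser within $S$, the symmetry in Lemma 1(b), and the extremal example. Lemma 2 is a local form of the extremal argument that [1] uses for five or more losses.

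## 2. Two lemmas

Fix $S$, $T$ and $T'$ as in the Theorem. Call the teams in $S$ *members* and the other teams *outsiders*. A match between two members is *internal*. A match in which an outsider beats a member is an *upset*. The upsets are the same in $T$ and $T'$.

For nonempty $U\subseteq V$, let $p(U)$ and $p'(U)$ be the probabilities that a member wins when RDM is run on $U$ with the results of $T$ and $T'$, respectively. The *gain* of $U$ is
$$g(U)=p'(U)-p(U).$$
We write $k$ for the number of members and $m$ for the number of upsets in the set under discussion. If $k\le1$, there are no internal matches and the gain is $0$. We must show that $g(V)\le 31/60$.

**Lemma 1.**

*(a) If $k\ge 2$ and $m\le1$, then $g(U)\le m\big/\binom{k+1}{2}$.*

*(b) If each outsider in $U$ beats all or none of the members in $U$, then $g(U)=0$.*

*Proof.* (a) Since $g(U)\le 1-p(U)$, it suffices to bound the probability that an outsider wins under $T$. For this to happen, the last surviving member must be eliminated in an upset. That is impossible if $m=0$.

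If $m=1$, let $a$ be the winner of the only upset. Before that upset is played, the other $k-1$ members must be eliminated in internal matches, while $a$ survives and plays no member. So the first $k-1$ matches played within $S\cup\{a\}$ must be internal, and must be played while $a$ survives. When $a$ and $i$ members survive, a match drawn among them is internal with probability $\binom i2/\binom{i+1}2$. Hence an outsider wins with probability at most
$$\prod_{i=2}^{k}\frac{\binom i2}{\binom{i+1}2}=\frac1{\binom{k+1}2}.$$

(b) Track only the number of surviving members and the set of surviving outsiders. An internal match removes one member whoever wins it, and all members have the same result against any given outsider. So these data form the same Markov chain under $T$ and under $T'$. ∎

Call $U$ a *record* if $g(W)\le g(U)$ for every nonempty $W\subseteq U$. Every nonempty set contains a record whose gain is at least its own, namely a subset of largest gain. Passing to a subset increases neither $k$ nor $m$. So in each step of Section 3 it suffices to consider records.

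For a set $U$ with $k\in\{2,3\}$, define a list $L$ of *common losers*, with repetitions. It contains:

- the loser of each non-internal match in $U$;
- if $k=3$, one further entry, a member $z$ that loses some internal match in $T$ and some internal match in $T'$.

Such a $z$ exists because, in each tournament, at most one of the three members wins both of its internal matches.

**Lemma 2 (averaging).** *If $U$ is a record with $k\in\{2,3\}$, then every sublist $F$ of $L$ satisfies*
$$(k-1+|F|)\,g(U)\;\le\; k-1+\sum_{x\in F}g(U-x).$$

*Proof.* Let $N=\binom{|U|}2$. Conditioning on the first match shows that $Np(U)$ is the sum of $p(U-x)$ over the losers $x$ of the $N$ matches under $T$. The same holds for $p'$ and $T'$.

Each of these two lists of losers consists of $L$ and $k-1$ further entries. Subtract the two sums, and bound each of the $k-1$ further differences by $1$. This gives the inequality for $F=L$.

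Removing an entry $x$ from $F$ subtracts $g(U)$ from the left side and $g(U-x)\le g(U)$ from the right side. So it preserves the inequality. ∎

## 3. The upper bound

### Step 1. Every set with $k\le2$ has gain at most $1/3$.

We may assume that $U$ is a record with $k=2$. If $m\le1$, apply Lemma 1(a). Otherwise let $F$ consist of the losers of two upsets. Removing either loser leaves one member, and hence gain $0$. Lemma 2 gives $3g(U)\le1$. ∎

Now let $U$ be a record with $k=3$. Choose any $d\ge0$ matches in $U$ that are lost by outsiders, and suppose that each of their losers $y$ satisfies $g(U-y)\le\beta$. Let $F$ consist of these $d$ losers, the losers of the $m$ upsets, and $z$. The last $m+1$ entries are members, so each contributes at most $1/3$ by Step 1. Lemma 2 gives
$$g(U)\;\le\;\frac{2+\frac{m+1}{3}+d\beta}{m+3+d}.\tag{$*$}$$

### Step 2. Every set with $m\le3$ has gain at most $1/2$.

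We may assume that $U$ is a record. By Step 1 and Lemma 1(a), we may also assume that $k=3$ and $m\in\{2,3\}$. Let $j$ be the largest number of members beaten by a single outsider in $U$.

If $j=3$, that outsider accounts for all the upsets, so $g(U)=0$ by Lemma 1(b).

If $j=2$, that outsider loses to the third member, and removing the outsider leaves $m-2\le1$ upsets. By Lemma 1(a), we can take $d=1$ and $\beta=(m-2)/6$ in $(*)$. This gives
$$g(U)\le\frac{2+m/2}{m+4}=\frac12.$$

If $j=1$, the upsets are won by $m$ different outsiders, each of which loses to two members. Use these $d=2m$ matches in $(*)$. For $m=2$, Lemma 1(a) allows $\beta=1/6$, so
$$g(U)\le\frac{2+1+4\cdot\frac16}{9}<\frac49 .$$
For $m=3$ we can therefore take $\beta=4/9$. Indeed, if $y$ is one of the three outsiders, then every record inside $U-y$ has at most two members, or has at most one upset, or is of the kind just treated. Hence
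$$g(U)\le\frac{2+\frac43+6\cdot\frac49}{12}=\frac12. \qquad ∎$$

### Step 3. Every set has gain at most $31/60$.

By Steps 1 and 2, we may assume that $U$ is a record with $k=3$ and $m\ge4$. If $m\ge5$, then $(*)$ with $d=0$ gives
$$g(U)\le\frac{m+7}{3(m+3)}\le\frac12.$$

Let $m=4$. An outsider wins at most three upsets, so two different outsiders $a,b\in U$ each win an upset. There are seven non-internal matches within $S\cup\{a,b\}$. At most four of them are upsets, so at least three are lost by $a$ or $b$. Removing $a$ or $b$ leaves at most three upsets. By Step 2 we can take $d=3$ and $\beta=1/2$ in $(*)$, which gives
$$g(U)\le\frac{2+\frac53+\frac32}{10}=\frac{31}{60}. \qquad ∎$$

## 4. Tightness

We use the example of [1]. Let $S=\{u,v,w\}$ and $V=S\cup\{a,b\}$. In $T$:

- $u$ and $v$ beat $w$;
- $w$ beats $a$ and $b$;
- $a$ and $b$ each beat $u$ and $v$.

The matches $uv$ and $ab$ are arbitrary. Obtain $T'$ by letting $w$ beat $u$ and $v$. Then $w$ is undefeated, so $r_S(T')=1$. The gain is therefore the probability that an outsider wins under $T$.

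Let $q_{s,t}$ be that probability when the survivors are $w$, exactly $s$ of $\{u,v\}$, and exactly $t$ of $\{a,b\}$. We have $q_{0,t}=q_{s,0}=0$. If $w$ is eliminated while an outsider survives, then an outsider is certain to win. Conditioning on the first match gives
$$q_{1,1}=\frac13,\qquad q_{1,2}=\frac{1+3q_{1,1}}6=\frac13,\qquad q_{2,1}=\frac{2+3q_{1,1}}6=\frac12 .$$
Of the ten matches in $T$, two eliminate $w$, five eliminate $u$ or $v$, and three eliminate $a$ or $b$. Thus
$$r_S(T')-r_S(T)=q_{2,2}=\frac{2+5q_{1,2}+3q_{2,1}}{10}=\frac{31}{60}.$$
This is the same average as in Step 3, and it completes the proof of the Theorem. ∎

**Remark (adaptive coalitions).** The upper bound never uses that an internal match has the same result in different sets $U$. It holds unchanged if $p$ and $p'$ come from two strategies that decide each internal match according to the current set of survivors. By backward induction, such strategies attain the largest and smallest winning probabilities among all adaptive strategies. So the best and worst adaptive strategies of three teams also differ by at most $31/60$. Ding and Weinberg [2] made a similar remark for two teams.
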